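\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\begin{center}
{\bf\large Massive Spinning Relativistic Particle: Classification of All\\ Joint BRST and Anti-BRST Invariants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\noindent
{\bf Abstract:}
We determine the local quantities that are annihilated by both the BRST ($s$) and the anti-BRST ($\bar s$) transformations of the massive spinning relativistic particle. The Curci-Ferrari (CF) type restriction was known to be needed for one pair of Lagrangians and one pair of charges. We prove that it is needed for every gauge fixing: without it, invariance under $s$ and $\bar s$ forces the Faddeev-Popov operator of the bosonic gauge symmetry to vanish. With the restriction imposed, we prove a classification for any gauge theory with an off-shell nilpotent BRST operator, reducible or not. The joint invariants of ghost bidegree $(j,k)$ with $j,k\ge1$, taken modulo $s\bar s$-exact terms, are isomorphic to the ordinary BRST cohomology in degree $j+k-1$. We compute this cohomology for the free massive particle with any number $N$ of local supersymmetries, and so obtain all its invariant Lagrangians and charges. They include gauge-fixing terms that are not $s\bar sK$ for any polynomial $K$. For $N=1$, with any mass and in any background, a quantity of non-zero ghost number is a joint invariant if and only if it is $s\bar s$-exact. For every $N\ge2$ this criterion fails.

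\section{Introduction}

The Becchi-Rouet-Stora-Tyutin (BRST) formalism [1, 2] trades a local gauge symmetry for a rigid nilpotent symmetry $s$, whose cohomology lists the invariant actions and candidate anomalies of the theory [3]. Exchanging ghosts and anti-ghosts gives the anti-BRST symmetry $\bar s$ [4, 5]. For a non-Abelian gauge algebra, $s$ and $\bar s$ anticommute only if the auxiliary variables obey a Curci-Ferrari (CF) type restriction [4, 6]. Where it holds, adding $s\bar sK$ to a gauge invariant Lagrangian gives a Lagrangian with both symmetries. One may ask whether this recipe gives all such Lagrangians, and whether any gauge fixing keeps both symmetries without the restriction.

Several earlier approaches bear on the first question. The horizontality condition of the superfield approach [7] produces $s$, $\bar s$ and the CF restriction together. Baulieu and Thierry-Mieg [8] listed the power-counting renormalizable Yang-Mills Lagrangians with both symmetries, and their list contains a term $b^2$ besides the terms $s\bar sK$. The Sp(2) formalism [9] and the Hamiltonian theory of Gr\'egoire and Henneaux [10] construct both symmetries for general gauge systems, and [10] relates their cohomologies to the ordinary one. Theorem 3.1 of [10] states that, in a Koszul-Tate biresolution, an element of positive degree which is closed under both differentials is double exact. That theorem concerns the ghost momenta. Its analogue for the ghosts is false, and we shall compute exactly how it fails.

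For the spinning particle, the (anti-)BRST transformations were obtained in [11]. Tripathi, Chauhan, Rao and Malik [12] then studied one pair of coupled Lagrangians of the massive particle, together with their charges. They showed that these are invariant under both symmetries when $b+\bar b+2\beta\bar\beta=0$, that each charge is then both $s$-exact and $\bar s$-exact, and that these facts can be expressed through (anti-)chiral supervariables. Later works [13, 14] treat the reparameterization symmetry and other particle models, again for particular Lagrangians. Getzler [15, 16] has studied the cohomology of the spinning particle with antifields or ghost momenta, which is a different complex with a single differential.

The purpose of this paper is to replace the statements of [12] about particular Lagrangians and charges by statements about all of them. There are four results. First, no gauge fixing respects both symmetries without the CF-type restriction [cf.\ Eqs.\ (8), (10)]. Second, in any gauge theory with an off-shell nilpotent BRST operator, the joint invariants on the CF surface are given by an explicit formula in terms of ordinary BRST cocycles [cf.\ Eq.\ (19)]. No power counting is assumed. Third, we compute these cocycles for the massive particle with $N$ local supersymmetries, $N=1$ being the model of [12] [cf.\ Eqs.\ (27), (28)]. This gives the complete list of its invariant Lagrangians [cf.\ Eqs.\ (29), (30)]. Fourth, for $N=1$ double exactness is necessary and sufficient for the nilpotency and absolute anticommutativity of a charge, also for $m=0$ and in external backgrounds. To our knowledge these results are new.

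The tools are known ones. The construction in Sec.\ 4.1 is an algebraic form of the horizontality condition [7]. The staircase argument of Sec.\ 4.2 is of the type used in [10], and the quotient that it computes is the Bott-Chern cohomology of a double complex (see [17] for the general theory). Contractible pairs, covariant jet variables and descent equations are standard [3, 18].

The paper is arranged as follows. Sec.\ 2 recalls the model. Sec.\ 3 proves that the CF-type restriction is necessary, and Sec.\ 4 proves the general classification. Sec.\ 5 computes the BRST cohomology of the massive particle, and Sec.\ 6 lists its Lagrangians and charges. Sec.\ 7 concludes. Appendix A treats backgrounds and the massless case, Appendix B the charges of [12], and Appendix C ghost rotations and the Yang-Mills $b^2$ term.\\

\noindent
{\it Convention and Notations}: The target is Minkowski space of any dimension, and a dot between vectors denotes their contraction. We write $\partial=d/d\tau$, and $s,\bar s$ for the operators $s_b,s_{ab}$ of [12]. They commute with $\partial$ and obey $s(FG)=(sF)G+(-1)^{|F|}F\,sG$, where $|F|$ is the Grassmann parity. Unless stated otherwise, a {\it local function} is a complex polynomial in the variables and their derivatives, without explicit $\tau$. The sign $\simeq$ means equality up to a total derivative, and an {\it action} is a local function modulo $\simeq$. A {\it joint invariant} is a local function or an action annihilated by $s$ and $\bar s$. It is {\it double exact} if it equals $s\bar sK$. Equations of motion are never used.

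\section{Preliminaries: (Anti-)BRST Symmetries and CF-Type Restriction}

This section collects what we need from [12]. The first-order Lagrangian is
\[
L_f=p\cdot\dot x+\frac i2(\psi\cdot\dot\psi-\psi_5\dot\psi_5)-\frac e2(p^2-m^2)+i\chi\,(p\cdot\psi-m\psi_5).
\tag{1}
\]
The variables $\psi_\mu,\psi_5,\chi,c,\bar c,\gamma$ are fermionic, and $x_\mu,p_\mu,e,\beta,\bar\beta,b,\bar b$ are bosonic. The non-zero transformations are
\[
\begin{gathered}
sx=cp+\beta\psi,\quad s\psi=i\beta p,\quad s\psi_5=im\beta,\quad se=\dot c+2\beta\chi,\quad s\chi=i\dot\beta,\\
sc=-i\beta^2,\quad s\bar c=ib,\quad s\bar\beta=i\gamma,\quad s\bar b=-2i\beta\gamma,
\end{gathered}
\tag{2}
\]
\[
\begin{gathered}
\bar sx=\bar cp+\bar\beta\psi,\quad \bar s\psi=i\bar\beta p,\quad \bar s\psi_5=im\bar\beta,\quad \bar se=\dot{\bar c}+2\bar\beta\chi,\quad \bar s\chi=i\dot{\bar\beta},\\
\bar s\bar c=-i\bar\beta^2,\quad \bar sc=i\bar b,\quad \bar s\beta=-i\gamma,\quad \bar sb=2i\bar\beta\gamma .
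\end{gathered}
\tag{3}
\]
Both operators square to zero. Let $\delta_\xi$ be the bosonic gauge transformation $\delta_\xi x=\xi p$, $\delta_\xi e=\dot\xi$, under which all other variables are inert. Evaluation on each variable gives
\[
\{s,\bar s\}=i\,\delta_\Phi,\qquad \Phi=b+\bar b+2\beta\bar\beta,\qquad s\Phi=\bar s\Phi=0 .
\tag{4}
\]
The {\it CF surface} is obtained by setting $\Phi$ and its derivatives to zero, which eliminates $\bar b$. On it, both coupled Lagrangians of [12] agree, up to total derivatives, with
\[
L_b=L_f+s\bar sK_0,\qquad K_0=\tfrac i2e^2+c\bar c+\chi\psi_5 .
\tag{5}
\]
The charges, called $Q^{(2)}_b$ and $Q^{(2)}_{ab}$ in [12], are
\[
Q_b=(b+2\beta\bar\beta)\dot c-(\dot b+2\bar\beta\dot\beta+2\gamma\chi)c+2i(e-m)\beta\gamma+2\beta(b+\beta\bar\beta)\chi-\beta^2\dot{\bar c},
\tag{6}
\]
\[
Q_{ab}=(\dot{\bar b}+2\beta\dot{\bar\beta}-2\gamma\chi)\bar c-(\bar b+2\beta\bar\beta)\dot{\bar c}+2i(e-m)\bar\beta\gamma-2\bar\beta(\bar b+\beta\bar\beta)\chi+\bar\beta^2\dot c .
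\tag{7}
\]
As in [12], off-shell nilpotency and absolute anticommutativity of the charges mean that each of them is annihilated by $s$ and $\bar s$.

Two remarks close this section. First, the transformations respect a bidegree in which $c,\beta$ have degree $(1,0)$, $\bar c,\bar\beta$ have $(0,1)$, and $b,\bar b,\gamma$ have $(1,1)$. The operators $s$ and $\bar s$ have bidegrees $(1,0)$ and $(0,1)$, so each homogeneous part of a joint invariant is a joint invariant. The ghost number of bidegree $(j,k)$ is $j-k$. Second, in the language of [12], a joint invariant is a quantity whose chiral and anti-chiral supervariables do not depend on the Grassmannian coordinates. A double exact quantity is the $\theta\bar\theta$-component of a full supervariable.

\section{Necessity of the CF-Type Restriction: Arbitrary Gauge Fixing}

In this section $b$ and $\bar b$ are independent, as in (2) and (3). We show that the need for the restriction does not come from the particular choice (5).

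Let $F$ be a joint invariant. By (4), $\delta_\Phi F=0$ for a local function, and $\delta_\Phi F\simeq0$ for an action. Use $\Phi$ as a variable in place of $\bar b$ and expand $F=F_0+F_1+\dots$ by the degree in $\Phi$ and its derivatives. The operator $\delta_\Phi$ raises this degree by one, while $\partial$ preserves it. The part of degree one is therefore $\delta_\Phi F_0=0$ (or $\simeq0$). Since $F_0$ does not contain $\Phi$, we may rename $\Phi$ as an arbitrary function $\xi(\tau)$:
\[
\delta_\xi\big(F|_{\Phi=0}\big)=0\qquad(\mbox{or }\simeq0)\qquad\mbox{for all }\xi(\tau).
\tag{8}
\]
Thus a Lagrangian that has both symmetries without the restriction is still gauge invariant on the CF surface.

One might hope that the terms proportional to $\Phi$ fix the gauge. They do not. Take the part of bidegree $(1,1)$ of a jointly invariant Lagrangian, and set $\psi,\psi_5,\chi,\beta,\bar\beta,\gamma$ to zero, which is consistent with (2) and (3). After integration by parts, what remains is
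\[
L'=b\,f+\bar b\,\bar f+\bar c\,Mc .
\tag{9}
\]
Here the gauge-fixing functions $f,\bar f$ and the coefficients of the Faddeev-Popov differential operator $M$ are local functions of $x,p,e$. On these three variables $s=\delta_c$ and $\bar s=\delta_{\bar c}$. The only other non-zero variations are $s\bar c=ib$ and $\bar sc=i\bar b$. The Euler-Lagrange derivative of a total derivative vanishes. Taking it with respect to $b$ in $\bar sL'\simeq0$ gives $\delta_{\bar c}f=0$. Taking it with respect to $b$ and $\bar b$ in $sL'\simeq0$ gives $\delta_cf+iMc=0$ and $\delta_c\bar f=0$. Hence
\[
\delta_\xi f=\delta_\xi\bar f=0,\qquad M=0 .
\tag{10}
\]
So {\it without the CF-type restriction, no local gauge fixing of the bosonic symmetry is invariant under both (2) and (3)}.

We add a remark on the objects of [12]. We have $\delta_\xi Q_b=2i\dot\xi\beta\gamma$ and $\delta_\xi Q_{ab}=2i\dot\xi\bar\beta\gamma$, and the part of $\delta_\xi L_b$ linear in $b$ is $\simeq b\,\ddot\xi$. By (8), the obstructions found in [12] cannot be removed by adding any terms that vanish on the CF surface.

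\section{Joint Invariants on the CF Surface: General Gauge Theory}

This section has two parts. In Sec.\ 4.1 we build $s$ and $\bar s$ from the minimal BRST operator of a general theory. In Sec.\ 4.2 we classify their joint invariants.

\subsection{Horizontality and Contracting Homotopies}

Let $\mathcal A$ be the algebra of local functions of a set of fields and ghosts, in any spacetime dimension. Each generator $\phi$ (a field, a ghost, or a derivative of one) has a Grassmann parity and a degree $n\ge0$. Classical fields have $n=0$, ghosts have $n=1$, ghosts for ghosts have $n=2$, and so on. The dependence on the generators of degree zero may be polynomial, rational or smooth. We assume only that $s_0$ is an odd derivation of $\mathcal A$ of degree one, which commutes with the total derivatives and obeys $s_0^2=0$.

For each generator $\phi$ of degree $n$ introduce
\begin{itemize}
\item variables $\phi_{j,k}$ with $j+k=n$ and $j,k\ge0$, of the same parity as $\phi$, where $\phi_{n,0}=\phi$;
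\item variables $\pi_{j,k}$ with $j+k=n+1$ and $j,k\ge1$, of the opposite parity.
\end{itemize}
The subscripts give the bidegree, and symbols outside these ranges are zero. Let $\mathcal B\supset\mathcal A$ be the algebra that they generate freely. Define an algebra homomorphism $P:\mathcal A\to\mathcal B$ by
\[
P\phi=\sum_{j+k=n}\phi_{j,k},
\tag{11}
\]
and write $\Omega_{j,k}$ for the part of $P\Omega$ of bidegree $(j,k)$. Define odd derivations of $\mathcal B$ by
\[
s\phi_{n,0}=s_0\phi,\qquad s\phi_{j,k}=\pi_{j+1,k}\ \ (k\ge1),\qquad s\pi_{j,k}=0,
\tag{12}
\]
\[
\bar s\phi_{j,k}=(s_0\phi)_{j,k+1}-\pi_{j,k+1},\qquad \bar s\pi_{j+1,k}=-s\bar s\phi_{j,k}\ \ (k\ge1).
\tag{13}
\]
These maps commute with the total derivatives, and $s^2=0$. Adding (12) and (13) gives $(s+\bar s)P\phi=Ps_0\phi$. By the Leibniz rule,
\[
(s+\bar s)P=Ps_0
\tag{14}
\]
on all of $\mathcal A$. This is the horizontality condition. Its mixed components $s\phi_{j-1,k}+\bar s\phi_{j,k-1}=(s_0\phi)_{j,k}$, with $j,k\ge1$, are the CF-type restrictions, which hold identically in $\mathcal B$.

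We check the remaining algebra. By (14), $(s+\bar s)^2P\phi=0$, that is,
\[
\{s,\bar s\}\phi_{j,k}+\bar s^2\phi_{j+1,k-1}=0\qquad(j+k=n,\ \ -1\le j\le n).
\tag{15}
\]
For $k=0$ this says $\{s,\bar s\}\phi_{n,0}=0$. For $k\ge1$ the first term vanishes by (13). So $\{s,\bar s\}$ and $\bar s^2$ vanish on every $\phi_{j,k}$. Since $\{s,\bar s\}$ commutes with $s$, it also vanishes on $\pi_{j+1,k}=s\phi_{j,k}$, and hence on $\mathcal B$. Then $\bar s^2$ commutes with $s$ and vanishes on $\mathcal B$ for the same reason.

For the particle, take $c_{0,1}=\bar c$ and $\beta_{0,1}=\bar\beta$, and call the two variables $\pi_{1,1}$ by the names $ib$ and $i\gamma$. Then (13) gives $\bar sc=-i(b+2\beta\bar\beta)$, $\bar s\beta=-i\gamma$, $\bar sb=2i\bar\beta\gamma$ and the other rules in (3). Thus $\mathcal B$ is exactly the algebra of Sec.\ 2 on the CF surface.

Now define an odd derivation $h$ by $h\pi_{j+1,k}=k\,\phi_{j,k}$ and $h\phi_{j,k}=0$. By (13), we may also use $\bar\pi_{j,k+1}=\bar s\phi_{j,k}$ ($j\ge1$) as free generators in place of the $\pi_{j,k+1}$. In these generators define $\bar h\bar\pi_{j,k+1}=j\,\phi_{j,k}$ and $\bar h\phi_{j,k}=0$. Note that $s\phi_{n,0}$ and $\bar s\phi_{0,n}$ contain no $\pi$ or $\bar\pi$. A check on the generators then gives
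\[
\{s,h\}=k,\qquad\{\bar s,\bar h\}=j\qquad\mbox{in bidegree }(j,k).
\tag{16}
\]
Both $h$ and $\bar h$ commute with the total derivatives, so (16) also holds for actions.

\subsection{Joint Invariants and BRST Cohomology}

Let $V$ be either $\mathcal B$ or $\mathcal B$ modulo total derivatives. Let $H^n$ be the cohomology of $s_0$ in the corresponding space $\bigoplus_nV^{n,0}$, which is $\mathcal A$ or $\mathcal A$ modulo total derivatives. We want to compute
\[
\mathcal H^{j,k}=\frac{\{F\in V^{j,k}:\ sF=\bar sF=0\}}{s\bar s\,V^{j-1,k-1}} .
\tag{17}
\]
If $\Omega$ is an $s_0$-cocycle of degree $j+k-1$, with $j,k\ge1$, then by (14) the two expressions in
\[
G_{j,k}(\Omega)=\bar s\,\Omega_{j,k-1}=-s\,\Omega_{j-1,k}
\tag{18}
\]
agree. So $G_{j,k}(\Omega)$ is a joint invariant. The classification is
\[
\begin{gathered}
\mathcal H^{0,0}=H^0,\qquad\mathcal H^{n,0}=\mathcal H^{0,n}=0\quad(n\ge1),\\
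G_{j,k}:\ H^{j+k-1}\longrightarrow\mathcal H^{j,k}\ \mbox{ is an isomorphism}\quad(j,k\ge1).
\end{gathered}
\tag{19}
\]

The proof uses two consequences of (16):
\begin{itemize}
\item[(a)] For $k\ge1$, an $s$-closed element of $V^{j,k}$ is $s$-exact. In particular, $s$ is injective on $V^{0,k}$.
\item[(b)] For $j\ge1$, an $\bar s$-closed element of $V^{j,k}$ is $\bar s$-exact. In particular, $\bar s$ is injective on $V^{j,0}$.
\end{itemize}
The injectivity statements give $\mathcal H^{n,0}=\mathcal H^{0,n}=0$. In bidegree $(0,0)$ we have $PF=F$, so (14) shows that $sF=0$ implies $\bar sF=0$. This proves the first line of (19).

Next let $k=1$ and $j\ge1$. By (b), a joint invariant $F\in V^{j,1}$ equals $\bar s\Omega$ for a unique $\Omega\in V^{j,0}$. We have $\bar s(s\Omega)=-sF=0$, so $s\Omega=0$ by injectivity. Conversely, $\bar s\Omega$ is a joint invariant for every cocycle $\Omega$. By injectivity again, $F=s\bar sK$ if and only if $\Omega=-sK$. Hence $G_{j,1}$ is an isomorphism.

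Finally let $k\ge2$ and $j\ge1$. By (b), write a joint invariant $F\in V^{j,k}$ as $\bar sY$. Then $sY$ is a joint invariant, and we define
\[
T:\mathcal H^{j,k}\to\mathcal H^{j+1,k-1},\qquad T[F]=[sY].
\]
\begin{itemize}
\item $T$ is well defined. By (b), $Y$ is unique up to a term $\bar sZ$, which changes $sY$ by $s\bar sZ$. If $F=s\bar sK$, we may take $Y=-sK$, and then $sY=0$.
\item $T$ is injective. If $sY=s\bar sZ$, then $Y-\bar sZ=sK$ by (a), because $k-1\ge1$. Hence $F=-s\bar sK$.
\item $T$ is surjective. By (a), a joint invariant in $V^{j+1,k-1}$ has the form $sY$, and then $\bar sY$ is a joint invariant that is mapped to it.
\end{itemize}
By (18), $T[G_{j,k}(\Omega)]=-[G_{j+1,k-1}(\Omega)]$. Induction on $k$ completes the proof of (19).

We close with three remarks. First, the proof is constructive, since (16) supplies every primitive used in the induction. Second, the exceptional terms $G_{j,k}(\Omega)$ are $s$-exact and $\bar s$-exact. They are therefore of gauge-fixing type, and exactness under each operator separately does not imply double exactness. Third, at ghost number zero they come from the BRST cohomology of odd degree. Those of bidegree $(1,1)$ correspond to the non-trivial solutions of the Wess-Zumino consistency condition.

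\section{Massive Particle with $N$ Supersymmetries: BRST Cohomology}

To apply (19) we need $H^n$. We compute it here for the O($N$)-extended particle [19, 20] with mass $m\ne0$, which is used to describe higher spins [21].

The variables $\psi_\mu,\psi_5,\chi,\beta$ are now $N$-component vectors, with scalar product $\langle\ ,\ \rangle$. There is also a bosonic gauge field $a$ and a fermionic ghost $\omega$, both antisymmetric $N\times N$ matrices. With $\mathcal Dv=\dot v-av$, the Lagrangian is
\[
L_f=p\cdot\dot x+\frac i2\big(\langle\psi_\mu,\mathcal D\psi^\mu\rangle-\langle\psi_5,\mathcal D\psi_5\rangle\big)-\frac e2(p^2-m^2)+i\langle\chi,p\cdot\psi-m\psi_5\rangle .
\tag{20}
\]
The minimal BRST transformations are $sp=0$ and
\[
\begin{gathered}
sx=cp+\langle\beta,\psi\rangle,\qquad s\psi=i\beta p+\omega\psi,\qquad s\psi_5=im\beta+\omega\psi_5,\\
se=\dot c+2\langle\beta,\chi\rangle,\qquad s\chi=i\mathcal D\beta+\omega\chi,\qquad sa=\dot\omega-[a,\omega],\\
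sc=-i\langle\beta,\beta\rangle,\qquad s\beta=\omega\beta,\qquad s\omega=\omega^2 .
\end{gathered}
\tag{21}
\]
They give $sL_f=\frac12\partial\big[c(p^2+m^2)+\langle\beta,p\cdot\psi+m\psi_5\rangle\big]$. For $N=1$ we have $a=\omega=0$ and recover Sec.\ 2.

\subsection{Local Functions}

The mass makes $\zeta=\psi_5/(im)$ a Stueckelberg variable for the local supersymmetry. We use it to define
\[
\begin{gathered}
\hat x=x-\langle\zeta,\psi\rangle,\qquad\hat\psi=\psi-i\zeta p,\qquad\hat\chi=\chi-i\mathcal D\zeta,\\
\hat e=e-2\langle\zeta,\chi\rangle+i\langle\zeta,\mathcal D\zeta\rangle,\qquad\hat c=c+i\langle\beta,\zeta\rangle,\qquad\hat\beta=\beta+\omega\zeta .
\end{gathered}
\tag{22}
\]
This change of variables has a local polynomial inverse. We have $s\zeta=\beta+\omega\zeta$ and $s(\mathcal D\zeta)=\mathcal D\beta+\omega\mathcal D\zeta$, and the $\omega$-terms cancel in scalar products. For example,
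\[
s\hat e=\dot c+2i\langle\zeta,\mathcal D\beta\rangle+i\langle\beta,\mathcal D\zeta\rangle-i\langle\zeta,\mathcal D\beta\rangle=\partial\hat c .
\]
The full set of new rules is
\[
\begin{gathered}
s\hat x=\hat cp,\qquad s\hat e=\partial\hat c,\qquad s\hat c=0,\\
s\hat\psi=\omega\hat\psi,\qquad s\hat\chi=\omega\hat\chi,\qquad s\zeta=\hat\beta,\qquad s\hat\beta=0,
\end{gathered}
\tag{23}
\]
with $sp$, $sa$ and $s\omega$ unchanged. In this form $s^2=0$ is evident.

Consider the subalgebra generated by $\hat x,p,\hat\psi,\hat\chi,\hat e,a,\hat c,\omega$ and their derivatives. Let $\rho$ be its odd derivation that commutes with $\partial$, has $\rho\hat c=\hat e$ and $\rho\omega=a$, and annihilates the other six variables. Put
\[
\nabla=\partial-\{s,\rho\}.
\tag{24}
\]
This even derivation commutes with $s$ and $\partial$. It annihilates $\hat e,a,\hat c,\omega$. For instance, $\{s,\rho\}\omega=\dot\omega-[a,\omega]+a\omega-\omega a=\dot\omega$. On the remaining variables,
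\[
\nabla\hat x=\partial\hat x-\hat ep,\qquad\nabla p=\dot p,\qquad\nabla\hat\psi=\mathcal D\hat\psi,\qquad\nabla\hat\chi=\mathcal D\hat\chi .
\]
For $\ell\ge0$, let $u_{(\ell)},p_{(\ell)},\psi_{(\ell)},\chi_{(\ell)}$ be the results of applying $\nabla^\ell$ to $\hat x,p,\hat\psi,\hat\chi$. Then
\[
su_{(\ell)}=\hat c\,p_{(\ell)},\qquad sp_{(\ell)}=0,\qquad s\psi_{(\ell)}=\omega\psi_{(\ell)},\qquad s\chi_{(\ell)}=\omega\chi_{(\ell)} .
\tag{25}
\]
Let $\mathcal T$ be the algebra generated by these four families.

The generators of $\mathcal T$, the ghosts $\hat c,\omega$, and the pairs $(U,sU)$ with $U=\partial^\ell\zeta,\ \partial^\ell\hat e,\ \partial^\ell a$ generate $\mathcal A$ freely. Indeed, each of them is one of the jet variables of (22), $p$, $a$ or $\omega$, plus terms that come earlier in a triangular ordering, and each jet variable occurs once. The derivation $sU\mapsto U$ has an anticommutator with $s$ that counts the paired variables, so these drop out of the cohomology. We are left with $\mathcal T\otimes\Lambda[\hat c,\omega]$. By (25), this is the tensor product of two complexes, one in $(u,p,\hat c)$ and one in $(\psi,\chi,\omega)$.

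In the first complex $s=\hat cE_+$, where
\[
E_+=\sum_\ell p_{(\ell)}\cdot\frac{\partial}{\partial u_{(\ell)}},\qquad E_-=\sum_\ell u_{(\ell)}\cdot\frac{\partial}{\partial p_{(\ell)}} .
\tag{26}
\]
These operators generate $sl(2)$, and the polynomials in $u,p$ form a direct sum of finite-dimensional modules. In each irreducible module the lowest weight vector spans a complement of the image of $E_+$. The cohomology is therefore $\ker E_+\oplus\hat c\,\ker E_-$.

The second complex computes the Lie algebra cohomology of $so(N)$ with coefficients in a direct sum of finite-dimensional representations of SO($N$). For such a representation, the cohomology is the space of invariant vectors tensored with the algebra $\Gamma_N$ of invariant polynomials in $\omega$ [22]. Here $\Gamma_N$ is the exterior algebra on ${\rm tr}\,\omega^{4r-1}$ with $1\le r\le(N-1)/2$, together with one Pfaffian-type generator of degree $N-1$ when $N$ is even. In particular $\Gamma_1=\mathbb C$.

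Let $\mathcal I$ and $\mathcal W$ be the algebras of SO($N$)-invariant elements of $\mathcal T$ that are annihilated by $E_+$ and by $E_-$, respectively. The K\"unneth formula gives
\[
H(\mbox{local functions})=(\mathcal I\oplus\hat c\,\mathcal W)\otimes\Gamma_N .
\tag{27}
\]

Both algebras are explicit. By the first fundamental theorem [23], the SL(2) invariants of doublets are generated by $2\times2$ determinants, and the SO($N$) invariants of vectors by contractions with $\delta$ and $\epsilon$. Highest weight vectors are obtained from invariants by adjoining one fixed doublet. Hence $\mathcal I$ is generated by
\begin{itemize}
\item the momenta $p^\mu_{(\ell)}$,
\item the minors $p^\mu_{(\ell)}u^\nu_{(\ell')}-p^\nu_{(\ell')}u^\mu_{(\ell)}$,
\item the $\delta$- and $\epsilon$-contractions of the vectors $\psi^\mu_{(\ell)}$ and $\chi_{(\ell)}$.
\end{itemize}
The generators of $\mathcal W$ are the same, with $u^\mu_{(\ell)}$ in place of $p^\mu_{(\ell)}$ in the first item.

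\subsection{Actions}

The kernel of $\partial$ on $\mathcal A$ consists of the constants. If $\mathcal A_+$ is the subcomplex of polynomials without constant term, the sequence
\[
0\longrightarrow\mathcal A_+\stackrel{\partial}{\longrightarrow}\mathcal A\longrightarrow\mathcal A/\partial\mathcal A\longrightarrow0
\]
is exact. By its long exact sequence, $H^n$ for actions is, for $n\ge0$, the sum of the cokernel of $\partial$ on (27) in degree $n$ and the kernel of $\partial$ on (27) in degree $n+1$.

By (24), $\partial$ acts on the cohomology as $\nabla$. On $\mathcal T$, the operator $\nabla$ is the shift $\ell\to\ell+1$. It commutes with $E_\pm$ and SO($N$), and its kernel consists of the constants. So the kernel of $\partial$ on (27) is $\Lambda[\hat c]\otimes\Gamma_N$. For $\Theta$ in this space, (24) gives $s(\rho\Theta)=\partial\Theta$, and $\rho\Theta$ is the corresponding cocycle. We conclude that
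\[
H^n(\mbox{actions})=\Big[\big(\mathcal I/\nabla\mathcal I\ \oplus\ \hat c\,\mathcal W/\nabla\mathcal W\big)\otimes\Gamma_N\Big]^n\ \oplus\ \rho\,\Big[\Lambda[\hat c]\otimes\Gamma_N\Big]^{n+1},
\tag{28}
\]
where the superscripts select the ghost degree.

We remark that the last summand consists of terms of Chern-Simons type, the simplest being $\hat e=\rho\hat c$. We also note that (27) and (28) vanish above degree $1+N(N-1)/2$.

\section{Invariant Lagrangians and Charges: Complete List}

We now combine (19) with (27) and (28). On the CF surface, a Lagrangian of ghost number zero is invariant under both symmetries if and only if
\[
L\simeq L_0+\sum_{k\ge1}G_{k,k}(\Omega_k)+s\bar sK .
\tag{29}
\]
Here $L_0$ and $\Omega_k$ are taken from (28) with $n=0$ and $n=2k-1$, and $K$ is any local function of ghost number zero. The action determines $L_0$ and the classes of the $\Omega_k$ uniquely. Joint invariants of every other ghost number are obtained from (19) in the same way.

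For the model of [12], $\Gamma_1=\mathbb C$ and only $k=1$ occurs. Put
\[
\hat{\bar c}=\bar c+i\bar\beta\zeta,\qquad\hat b=b+\beta\bar\beta+i\gamma\zeta .
\]
From (3) we get $\bar s\hat c=-i\hat b$ on the CF surface, and $\bar sw=\hat{\bar c}\,E_+w$ for $w\in\mathcal T$. With $G(w)=i\,\bar s(\hat cw)$, Eq.\ (29) becomes
\[
L\simeq I+\kappa\,\hat e+G(w)+s\bar sK,\qquad G(w)=\hat b\,w+i\,\hat{\bar c}\,\hat c\,E_+w .
\tag{30}
\]
The data $I\in\mathcal I/\nabla\mathcal I$, $\kappa\in\mathbb C$ and $w\in\mathcal W/\nabla\mathcal W$ are arbitrary, and they are uniquely determined by $L$.

The Lagrangian (5) is the case $w=0$, $K=K_0$, and
\[
I=\tfrac12\big(p_{(0)}\cdot u_{(1)}-p_{(1)}\cdot u_{(0)}\big)+\tfrac i2\,\psi_{(0)}\cdot\psi_{(1)}+i\chi_{(0)}\,p_{(0)}\cdot\psi_{(0)},\qquad\kappa=\tfrac12m^2 .
\tag{31}
\]
To see this, note that the pairs $(\partial^\ell\zeta,\partial^\ell\hat\beta)$ also drop out of the cohomology of actions. So we may set $\zeta=0$ in (1) and put hats on the variables. Eq.\ (31) then follows from $\partial(p\cdot\hat x)=p_{(1)}\cdot u_{(0)}+p_{(0)}\cdot u_{(1)}+\hat ep^2$.

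The terms $G(w)$ lie outside the recipe used in [12]. Each imposes the gauge condition $w=0$ with Faddeev-Popov operator $E_+w$. For example, $w=\hat x^0$ gives
\[
G(\hat x^0)=\hat b\,\hat x^0+i\,\hat{\bar c}\,\hat c\,p^0 ,
\tag{32}
\]
which fixes the gauge through the time coordinate. It has both symmetries, but it is not $\simeq s\bar sK$ for any polynomial $K$, because $\hat x^0\notin\nabla\mathcal W$. The choices $w=1$ and $w=u_{(1)}\cdot u_{(1)}$ give Poincar\'e invariant terms that are not double exact.

We turn to the charges. Let $Q$ be a local function of bidegree $(j,k)$ with $j\ne k$. Either $jk=0$, or $j+k-1\ge2$. For $N=1$ the cohomology (27) vanishes in degrees two and higher, so (19) gives
\[
sQ=\bar sQ=0\quad\Longleftrightarrow\quad Q=s\bar sY\qquad(N=1,\ \mbox{ghost number}\ne0).
\tag{33}
\]
Appendix A extends (33) to $m=0$ and to external backgrounds. For the charges (6) and (7), Appendix B gives, on the CF surface,
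\[
Q_b=i\,s\bar s\,[(e-m)c],\qquad Q_{ab}=i\,s\bar s\,[(e-m)\bar c].
\tag{34}
\]
These two formulas imply the nilpotency, the absolute anticommutativity, and the separate $s$- and $\bar s$-exactness established in [12].

Two remarks complete the picture. First, (33) fails for every $N\ge2$. By (19) and (27), the function $G_{2,1}(\hat c\,\omega_{12})$ for $N=2$, and $G_{3,2}(\hat c\,{\rm tr}\,\omega^3)$ for $N\ge3$, is a joint invariant of ghost number one that is not double exact. Second, the terms $G(w)$ become double exact if $K$ may contain inverse powers of $p^2$. The function $\sigma=p\cdot\hat x/p^2$ obeys $E_+\sigma=1$. The finite sum
\[
v=\sum_{r\ge0}\frac{(-1)^r}{(r+1)!}\,\sigma^{r+1}E_+^rw
\]
then satisfies $E_+v=w$, and so $G(w)=-i\,s\bar sv$. The obstruction in (30) thus measures the singularity of the potential at $p^2=0$.

\section{Conclusions}

We have extended the results of [12] from one pair of Lagrangians and charges to all local ones. Without the CF-type restriction, the transformations (2) and (3) are compatible with no gauge fixing of the bosonic symmetry. With it, the joint invariants of any gauge theory with an off-shell nilpotent BRST operator are given by (19). For the free massive particle with any $N$, Eqs.\ (27)--(30) make the answer explicit. For $N=1$, double exactness characterizes the nilpotent and absolutely anticommuting charges.

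Our statements are classical and off-shell. We have not treated gauge algebras that close only on-shell, where antifields bring in negative degrees and the construction of Sec.\ 4.1 does not apply. For $N\ge2$ the explicit cohomology was computed only for $m\ne0$ in flat space, although (19) itself needs neither assumption.

\vskip 0.5cm
\begin{center}
{\bf Appendix A: On External Backgrounds and the Massless Case}
\end{center}

Here we prove (33) for the general $N=1$ particle. Let $z$ be coordinates on a super phase space, with an odd vector field $Y$ and an even vector field $X$ such that $Y^2=iX$. Local functions may now be smooth in $z$. Take
\[
sz=c\,Xz+\beta\,Yz,\quad se=\dot c+2\beta\chi,\quad s\chi=i\dot\beta,\quad sc=-i\beta^2,\quad s\beta=0 .
\tag{A.1}
\]
Since $[X,Y]=0$, we have $s^2=0$. The free particle with any $m$, including $m=0$, has $Yx=\psi$, $Y\psi=ip$, $Y\psi_5=im$ and $Yp=0$. In a gravitational or electromagnetic background (see, e.g.\ [24]), $Y$ and $X$ are the suitably normalized Hamiltonian vector fields of the supersymmetry constraint and of its bracket with itself.

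Define $\nabla$ by (24), now with $\rho c=e$, $\rho\beta=-i\chi$ and $\rho z=\rho e=\rho\chi=0$. One checks that $\nabla$ annihilates $c,\beta,e,\chi$, and that $\nabla z=\dot z-eXz+i\chi Yz$. Let $\mathcal T$ be the algebra of functions of the variables $\nabla^\ell z$. Since $\nabla$ commutes with $s$, we have $s\mathcal T\subset c\,\mathcal T+\beta\,\mathcal T$. The pairs $(U,sU)$ with $U=\partial^\ell e,\ \partial^\ell\chi$ drop out as in Sec.\ 5.1, and we are left with $\mathcal T[c,\beta]$.

An element of degree $n\ge2$ has the form $\beta^nt+c\beta^{n-1}t'$ with $t,t'\in\mathcal T$. Because
\[
s(c\beta^{n-2}t)=-i\beta^nt-c\beta^{n-2}\,st ,
\tag{A.2}
\]
every cocycle is cohomologous to one of the form $c\beta^{n-1}t''$. The $c$-independent part of the variation of the latter is $-i\beta^{n+1}t''$, so $t''=0$. Hence $H^n=0$ for local functions when $n\ge2$.

The same holds for actions. Suppose $s\Omega=\partial\Omega'$, with $\Omega$ of degree $n\ge2$. Then $\partial s\Omega'=0$, and so $s\Omega'=0$, because $\partial$ is injective in positive degree. Thus $\Omega'=s\Omega''$. Then $\Omega-\partial\Omega''$ is closed and therefore exact.

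By (19), $\mathcal H^{j,k}=0$ unless $(j,k)$ is $(0,0)$ or $(1,1)$. This proves (33). It also shows that every jointly invariant Lagrangian is $\simeq L_0+\bar s\Omega+s\bar sK$, with $L_0$ gauge invariant and $\Omega$ a cocycle of degree one.

\vskip 0.5cm
\begin{center}
{\bf Appendix B: On the Double Exactness of the Charges}
\end{center}

We verify (34), keeping $b$ and $\bar b$ independent at first. From (2) and (3),
\[
\bar s[(e-m)c]=(\dot{\bar c}+2\bar\beta\chi)c+i(e-m)\bar b,\qquad
s[(e-m)\bar c]=(\dot c+2\beta\chi)\bar c+i(e-m)b .
\]
Applying the other operator gives
\begin{align*}
i\,s\bar s[(e-m)c]={}&-(\dot b+2\bar\beta\dot\beta+2\gamma\chi)c-\beta^2(\dot{\bar c}+2\bar\beta\chi)\\
&-\bar b(\dot c+2\beta\chi)+2i(e-m)\beta\gamma,\tag{B.1}\\
-i\,\bar ss[(e-m)\bar c]={}&(\dot{\bar b}+2\beta\dot{\bar\beta}-2\gamma\chi)\bar c+\bar\beta^2(\dot c+2\beta\chi)\\
&+b(\dot{\bar c}+2\bar\beta\chi)+2i(e-m)\bar\beta\gamma.\tag{B.2}
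\end{align*}
Insert $\bar b=\Phi-b-2\beta\bar\beta$ in (B.1) and $b=\Phi-\bar b-2\beta\bar\beta$ in (B.2). Comparison with (6) and (7) yields
\[
Q_b=i\,s\bar s[(e-m)c]+\Phi\,se,\qquad Q_{ab}=-i\,\bar ss[(e-m)\bar c]-\Phi\,\bar se .
\tag{B.3}
\]
On the CF surface $\Phi=0$ and $\bar ss=-s\bar s$, which gives (34).

\vskip 0.5cm
\begin{center}
{\bf Appendix C: On Ghost Rotations and the Yang-Mills $b^2$ Term}
\end{center}

We first determine which exceptional terms survive the Sp(2) rotations of ghosts into anti-ghosts, in the general setting of Sec.\ 4. The raising operator is the even derivation $R$ with
\[
R\phi_{j,k}=(j+1)\phi_{j+1,k-1},\qquad R\pi_{j+1,k}=sR\phi_{j,k}.
\tag{C.1}
\]
It commutes with $s$ by construction. On the homomorphism $\Omega\mapsto\sum t^j\bar t^{\,k}\Omega_{j,k}$ it acts as $\bar t\,\partial/\partial t$, so $R\Omega_{j,k}=(j+1)\Omega_{j+1,k-1}$ for every $\Omega$. Eq.\ (13) then gives $[R,\bar s]=s$ on the $\phi_{j,k}$. This extends to the $\pi$'s because both sides anticommute with $s$. Hence $R$ commutes with $s\bar s$, and by (18)
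\[
R\,G_{1,1}(\Omega)=0,\qquad R\,G_{k,k}(\Omega)=k\,G_{k+1,k-1}(\Omega)\quad(k\ge2).
\tag{C.2}
\]
Suppose $RL\simeq0$ for a Lagrangian of the form (29). By (C.2) and (19), all the classes $\Omega_k$ with $k\ge2$ vanish. So the ansatz $L_0+s\bar sK$ covers all $R$-invariant Lagrangians of ghost number zero with both symmetries if and only if $H^1(\mbox{actions})=0$.

As an example of a term with $k=2$, take Yang-Mills theory with a compact semisimple gauge algebra and $s_0c=-c^2$. Eqs.\ (12) and (13) give
\[
s\bar c=b,\qquad\bar sc=-b-c\bar c-\bar cc,\qquad\bar s\bar c=-\bar c^2 .
\]
It follows that $\bar s\,{\rm tr}(c\bar c)=-{\rm tr}(b\bar c)-{\rm tr}(c\bar c^2)$. Also $({\rm tr}\,c^3)_{1,2}=3\,{\rm tr}(c\bar c^2)$. Therefore
\[
{\rm tr}\,b^2=\tfrac13\,G_{2,2}({\rm tr}\,c^3)-s\bar s\,{\rm tr}(c\bar c).
\tag{C.3}
\]
The cocycle ${\rm tr}\,c^3$ is non-trivial modulo total derivatives. Indeed, setting the gauge field and all derivatives to zero maps it to a non-zero class of the Lie algebra cohomology. By (19), the $b^2$ term of [8] is not $\simeq s\bar sK$ for any local $K$, of any dimension. It is the image of the degree-three class of the gauge algebra.

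\end{document}
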